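\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\n}[1]{\Vert #1\Vert}

\begin{document}

\title[A Short Proof of Uniqueness for the Quadratic NLS]{A Short Proof of Unconditional Uniqueness for the Quadratic NLS at Critical Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

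\begin{abstract}
Shen proved that the quadratic nonlinear Schr\"odinger equation on $\T^d$ or $\R^d$, $d\ge6$, has at most one solution with given datum that is continuous in the critical Sobolev space. We give a short direct proof. On the torus, we measure frequency $N$ on time intervals of length $\tau N^{-2}$ and prove a bilinear estimate that is uniform in $\tau$. Repeatedly doubling $\tau$ places every solution in a critical space, where the same estimate gives uniqueness. The proof uses no hierarchy, no existence theory and no stability estimate at lower regularity. The only results quoted are two linear Strichartz estimates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Lambda^d$ be $\R^d$ or $\T^d$. This note concerns the Cauchy problem
\begin{equation}\label{equ:NLS}
\begin{cases}
i\pa_tu=-\Delta u+B(u,u),\quad (t,x)\in[0,T_0]\times\Lambda^d,\\
u(0)=u_0,
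\end{cases}
\end{equation}
for the nonlinear Schr\"odinger equation (NLS) with
\[
B(u,u)=a_1u^2+a_2|u|^2+a_3\ol u^2,\qquad a_1,a_2,a_3\in\R.
\]
The dilations $u\mapsto\la^2u(\la^2t,\la x)$ act on Euclidean solutions and single out the critical index $s_c=\frac{d-4}{2}$. Thus the problem is energy-critical for $d=6$ and energy-supercritical for $d\ge7$. Our purpose is to give a short proof of the following theorem of Shen.

\begin{theorem}[{\cite[Theorem 1.1]{She26}}]\label{thm:main}
Assume that $s_c\ge1$. Then any two solutions of \eqref{equ:NLS} in $C([0,T_0];H^{s_c}(\Lambda^d))$ with the same datum coincide.
\end{theorem}

\begin{remark}
On $\T^d$ the proof gives slightly more. It applies to all $C_tL^2_x$ solutions that are bounded in the Besov space $B^{s_c}_{2,\infty}$ and whose part above some fixed frequency stays below a threshold in that space. The threshold depends only on $d$ and $B$; see \eqref{equ:hyp}. For threshold criteria in $H^1$ for the cubic and quintic equations, see \cite{CH19,CH22,CHS26}.
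\end{remark}

Uniqueness without an auxiliary space-time norm is called unconditional, following Kato \cite{Kat95}. On $\R^d$, Theorem \ref{thm:main} follows from a classical argument with the endpoint Strichartz estimate \cite{Caz03,CKSTT08}, which we recall in Section \ref{sec:main}. The difficulty lies on $\T^d$. There the critical theory \cite{HTT11,KV16} works with norms built on the spaces $U^2$ and $V^2$, and a solution in $C_tH^{s_c}_x$ is not known beforehand to have finite norm.

For cubic and quintic nonlinearities this obstacle was bypassed with the Gross--Pitaevskii hierarchy, by Herr and Sohinger \cite{HS19} above the critical regularity, and by Chen and Holmer \cite{CH19,CH22} and Chen, Shen and Zhang \cite{CSZ22} at the critical regularity. Shen \cite{She26} introduced a hierarchy for \eqref{equ:NLS} and combined a board game argument with $U$-$V$ bilinear estimates at the two regularities $s_c$ and $s_c-2$.

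Two later papers dispense with hierarchies by comparing a given solution $u$ with the flow $\Phi$ of the local theory. Luo and Zheng \cite{LZ26} do so for the cubic NLS in $H^{1/2}(\T^3)$, using truncated flows. Chen, Holmer and Shen \cite[Section 2]{CHS26} treat the energy-critical cubic and quintic equations. They construct $\Phi$ uniformly on a class of data, prove that it is Lipschitz in a norm two derivatives weaker, and deduce that $t\mapsto\Phi(t_0-t)u(t)$ is constant. They also point out that the stability argument extends to other powers. Their method, supplied with the bilinear estimates of \cite[Section 5]{She26}, is the shortest earlier route to Theorem \ref{thm:main} that we know.

\vspace{1em}
\noindent\textbf{The New Idea and Outline of the Proof.}
We show directly that a critical norm of every solution is finite. At frequency $N$, a bounded $H^{s_c}$ solution is close to a free wave for times much shorter than $N^{-2}$. We therefore let $\omega(\tau)$ be the critical norm of the high-frequency part of the solution, with each frequency $N$ observed only on time windows of length $\tau N^{-2}$. Then
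\[
\omega(\tau)\le4\ve\ \text{ for small }\tau,\qquad
\omega(2\tau)\le2\omega(\tau),\qquad
\omega(\tau)\le3\ve+C\omega(\tau)^2,
\]
where $\ve$ is small and $C$ is independent of $\tau$. These inequalities force $\omega(\tau)\le4\ve$ for every $\tau$. The bilinear estimate behind the third inequality, used once more with $\tau=\infty$, shows that the difference of two solutions vanishes.

In comparison with the route through \cite{CHS26,She26}, we construct no solutions, use no flow map, and work at the single regularity $s_c$. We also do without the atomic space $U^2$, its duality theorem, and the bilinear $L^2$ Strichartz estimate, all of which are quoted in \cite{She26}. On the torus we quote only the linear $L^{14/5}$ Strichartz estimate, which that route needs as well.

The tools have a history. The $Y$ norm is that of Herr, Tataru and Tzvetkov \cite{HTT11}, and its properties go back to \cite{KT05,HHK09}. Lemma \ref{lem:lowhigh} combines Bourgain's decomposition into cubes \cite{Bou93} with the gain on thin slabs from \cite{HTT11}; a related estimate is due to Kwak and Kwon \cite{KK24}. Norms on frequency-dependent time intervals come from \cite{KT07,IKT08}, and an induction over scales in such norms appears in Dodson's long-time Strichartz estimates \cite{Dod16}. Smallness is drawn from the high-frequency tail of the solution, as in \cite{CH19}. What we add is the bilinear estimate uniform in $\tau$ and its use, through doubling, for unconditional uniqueness.

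Section \ref{sec:norms} defines the norms and states the bilinear estimates. Section \ref{sec:iteration} contains the doubling argument, Section \ref{sec:bilinear} proves the bilinear estimates, and Section \ref{sec:main} proves Theorem \ref{thm:main}. Three standard facts about the $Y$ norm are proved in Appendix \ref{sec:appendix} for completeness.

\section{A Scale of Short-Time Norms}\label{sec:norms}

From now on $d\ge6$ and $s=s_c$, and implicit constants depend only on $d$ and $B$. Until Section \ref{sec:main} we work on $\T^d=(\R/2\pi\Z)^d$ with normalized measure and fix $0<T\le1$. Solutions are understood in the sense of distributions. For a solution in $C_tL^2_x$ we have $B(u,u)\in C_tL^1_x$, so each Fourier coefficient is $C^1$ in time and satisfies Duhamel's formula from any starting time.

We extend $B$ to the symmetric real-bilinear form
\[
B(u,v)=a_1uv+\tfrac{a_2}{2}(u\ol v+\ol uv)+a_3\ol u\,\ol v,
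\]
so that $B(u,u)-B(v,v)=B(u+v,u-v)$. The symbol $\wt u$ stands for $u$ or $\ol u$. For $S\subset\Z^d$, let $P_S$ be the sharp Fourier projection to $S$. The letters $K,L,M,N$ denote dyadic numbers $1,2,4,\dots$, and $u_N=P_Nu$ is the projection to $N/2<|\xi|\le N$, or to $|\xi|\le1$ if $N=1$. We put $u_{\le K}=\sum_{N\le K}u_N$ and $u_{>K}=u-u_{\le K}$.

For $g:\R\to\C$, let $\n{g}_{V^2}^2$ be the supremum of $\sum_j|g(t_{j+1})-g(t_j)|^2$ over all finite increasing sequences. Time intervals $I=[a,b)$ are half-open. If $u$ has finitely many Fourier modes, each right-continuous in time, we set
\[
\n{u}_{Y(I)}^2=\sum_{\xi\in\Z^d}\big\Vert 1_I(t)e^{it|\xi|^2}\widehat u(t,\xi)\big\Vert_{V^2}^2 .
\]
The square of this norm is additive over disjoint sets of frequencies. It is also immediate that
\begin{equation}\label{equ:Ybasic}
\sup_{t\in I}\n{u(t)}_{L^2}\le\n{u}_{Y(I)},\quad
\n{e^{it\Delta}f}_{Y(I)}\le2\n{f}_{L^2},\quad
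\n{u}_{Y(I\cup J)}\le\n{u}_{Y(I)}+\n{u}_{Y(J)}
\end{equation}
for adjacent intervals $I,J$. We write $D_IF(t)=\int_a^te^{i(t-t')\Delta}F(t')\,dt'$.

\begin{definition}[Short-time norms]
For $0<\tau\le\infty$, let
\[
\n{u}_{Z_\tau}=\sup_{N,I}N^s\n{u_N}_{Y(I)},\qquad
\n{F}_{\cN_\tau}=\sup_{N,I}N^s\n{D_IF_N}_{Y(I)},
\]
where the suprema run over all $N$ and all $I\subset[0,T)$ with $|I|\le\tau N^{-2}$. Let also
\[
\n{u}_{Z_0}=\sup_N\sup_{t\in[0,T)}N^s\n{u_N(t)}_{L^2}\lesssim\n{u}_{L^\infty_tH^s_x}.
\]
\end{definition}

The quantity $\n{u}_{Z_\tau}$ is nondecreasing in $\tau\in[0,\infty]$ and tends to $\n{u}_{Z_\infty}$ as $\tau\to\infty$. Bisecting intervals gives
\begin{equation}\label{equ:doubling}
\n{u}_{Z_{2\tau}}\le2\n{u}_{Z_\tau}.
\end{equation}
If $(i\pa_t+\Delta)u=F$, then $u_N=e^{i(t-a)\Delta}u_N(a)-iD_IF_N$ on $I=[a,b)$, and \eqref{equ:Ybasic} gives
\begin{equation}\label{equ:linear}
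\n{u}_{Z_\tau}\le2\n{u}_{Z_0}+\n{F}_{\cN_\tau}.
\end{equation}
The nonlinearity is controlled by the next proposition, which is proved in Section \ref{sec:bilinear}. Only its first estimate uses dispersion.

\begin{proposition}\label{prop:bilinear}
There is $C_*\ge1$, depending only on $d$ and $B$, such that for all $0<\tau\le\infty$, all $K$ and all $u,v\in C([0,T];L^2)$,
\begin{align}
\n{B(u,v)}_{\cN_\tau}&\le C_*\n{u}_{Z_\tau}\n{v}_{Z_\tau},\label{equ:high}\\
\n{B(u_{\le K},v)}_{\cN_\tau}&\le C_*TK^2\n{u}_{Z_0}\n{v}_{Z_0},\label{equ:low}\\
\n{B(u,v)}_{\cN_\tau}&\le C_*\tau\n{u}_{Z_0}\n{v}_{Z_0},\label{equ:short}
\end{align}
whenever the quantities on the right are finite.
\end{proposition}

\section{Iterative Estimates in the Window Length}\label{sec:iteration}

We fix $\ve=1/(64C_*)$.

\begin{proposition}\label{prop:apriori}
Let $u\in C([0,T];L^2)$ solve \eqref{equ:NLS}. Suppose that $A\ge1$ and $K$ satisfy
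\begin{equation}\label{equ:hyp}
\n{u}_{Z_0}\le A,\qquad \n{u_{>K}}_{Z_0}\le\ve,\qquad 2C_*TK^2A^2\le\ve.
\end{equation}
Then $\n{u_{>K}}_{Z_\infty}\le4\ve$ and $\n{u}_{Z_\infty}<\infty$.
\end{proposition}

\begin{proof}
Let $\omega(\tau)=\n{u_{>K}}_{Z_\tau}$. Applying \eqref{equ:linear} to $u_{>K}$, we get
\[
\omega(\tau)\le2\ve+\n{B(u,u)}_{\cN_\tau}.
\]
By \eqref{equ:short}, $\omega(\tau)\le4\ve$ for small $\tau>0$. Next, write
\[
B(u,u)=B(u_{>K},u_{>K})+B(u_{\le K},u+u_{>K}).
\]
Then \eqref{equ:high}, \eqref{equ:low} and \eqref{equ:hyp} give, for every $\tau>0$,
\begin{equation}\label{equ:bootstrap}
\omega(\tau)\le3\ve+C_*\omega(\tau)^2.
\end{equation}
If $\omega(\tau)\le4\ve$, then $\omega(2\tau)\le8\ve$ by \eqref{equ:doubling}, and \eqref{equ:bootstrap} improves this to
\[
\omega(2\tau)\le3\ve+64C_*\ve^2=4\ve.
\]
By induction, $\omega(\infty)\le4\ve$. Finally, $u_{\le K}$ consists of finitely many $C^1$ modes, so $\n{u_{\le K}}_{Z_\infty}<\infty$.
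\end{proof}

\section{Short-Time Bilinear Estimates}\label{sec:bilinear}

Put $\sigma(q)=\frac d2-\frac{d+2}{q}$. We use the following theorem of Bourgain and Demeter \cite{BD15}, in the scale-invariant form due to Killip and Vi\c{s}an.

\begin{lemma}[{\cite[Theorem 1.1]{KV16}}]\label{lem:strichartz}
If $p>\frac{2(d+2)}{d}$, then
\[
\n{e^{it\Delta}f_{\le M}}_{L^p([0,1]\times\T^d)}\lesssim_pM^{\sigma(p)}\n{f}_{L^2}.
\]
\end{lemma}

We fix $p=\frac{14}{5}$ and $r=\frac72$. Since $d\ge6$, these exponents satisfy
\begin{equation}\label{equ:exponents}
\frac{2(d+2)}{d}<p<\frac d2,\qquad \frac2p+\frac1r=1,\qquad 2\sigma(p)+\sigma(r)=s.
\end{equation}
The next lemma is standard, and is proved in Appendix \ref{sec:appendix}.

\begin{lemma}\label{lem:standard}
Let $|I|\le1$.
\begin{enumerate}
\item[(a)] For $F\in C(\ol I;L^1)$,
\[
\n{D_IF_N}_{Y(I)}\lesssim\sup_{z=P_Nz,\ \n{z}_{Y(I)}\le1}\Big|\int_I\int_{\T^d}F\ol z\,dx\,dt\Big|\le\n{F_N}_{L^1(I;L^2)}.
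\]
\item[(b)] If $S\subset\Z^d$ has diameter $O(M)$, then $\n{P_Su}_{L^p(I\times\T^d)}\lesssim M^{\sigma(p)}\n{u}_{Y(I)}$.
\item[(c)] Extend $u$ by zero outside $I$ and let $u^h(t)=e^{ih\Delta}u(t-h)$. Then
\[
\n{u^h}_{Y(I+h)}=\n{u}_{Y(I)},\qquad \n{u-u^h}_{L^2(\R\times\T^d)}\le|h|^{1/2}\n{u}_{Y(I)}.
\]
\end{enumerate}
\end{lemma}

By Cauchy--Schwarz, $\n{P_Su}_{L^\infty(I\times\T^d)}\le|S|^{1/2}\n{u}_{Y(I)}$. Together with (b) and H\"older's inequality, this gives
\begin{equation}\label{equ:Lq}
\n{P_Su}_{L^q(I\times\T^d)}\lesssim M^{\sigma(q)}\Big(\frac{|S|}{M^d}\Big)^{\frac12(1-\frac pq)}\n{u}_{Y(I)},\qquad q\ge p,
\end{equation}
for $S$ of diameter $O(M)$. The factor containing $|S|$ is always $O(1)$, and for $q=r$ its exponent is $\frac1{10}$.

\begin{lemma}\label{lem:lowhigh}
Let $|I|\le1$ and $M\le N$. If $u=P_Mu$, $z=P_Nz$, and $v$ has finitely many modes, then
\[
\Big|\int_I\int_{\T^d}\wt u\,\wt v\,\ol z\,dx\,dt\Big|\lesssim M^s\Big(\frac MN+\frac1M\Big)^{\frac1{20}}\n{u}_{Y(I)}\n{v}_{Y(I)}\n{z}_{Y(I)}.
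\]
\end{lemma}

\begin{proof}
Partition $\Z^d$ into cubes $Q$ of side $M$. The piece $P_Qz$ interacts only with $P_{Q'}v$, where $Q'$ is the $M$-neighborhood of $Q$ if $\wt v=v$, and of $-Q$ if $\wt v=\ol v$. The sets $Q'$ have bounded overlap. By Cauchy--Schwarz in $Q$, we may therefore assume that the frequencies of each of $u,v,z$ lie in a set of diameter $O(M)$. Normalize the three $Y(I)$ norms to $1$, extend the functions by zero outside $I$, and put
\[
\theta=(M/N)^{1/2},\qquad\la=M^2/\theta\ge M^2.
\]

Fix a Schwartz function $\varphi$ on $\R$ with $\int\varphi=1$ and $\widehat\varphi$ supported in $[-1,1]$. For $f\in\{u,v,z\}$, let $f^\flat=\int f^{h/\la}\varphi(h)\,dh$. This convolves $e^{it|\xi|^2}\widehat f(t,\xi)$ with $\la\varphi(\la\,\cdot)$, so the mode $\xi$ of $f^\flat$ has time frequencies within $\la$ of $-|\xi|^2$. By Lemma \ref{lem:standard}(c) and Minkowski's inequality, $f^\flat$ obeys on $\R\times\T^d$ the bounds that \eqref{equ:Lq} gives for $f$, and $\n{f-f^\flat}_{L^2(\R\times\T^d)}\lesssim\la^{-1/2}$. Replace $u,v,z$ by $u^\flat,v^\flat,z^\flat$ one at a time, integrating over $\R\times\T^d$. By H\"older's inequality with exponents $(2,4,4)$, the total error is at most a constant times
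\[
\la^{-1/2}M^{2\sigma(4)}=\theta^{1/2}M^s.
\]

Modes $\eta,\zeta,\xi$ of $u^\flat,v^\flat,z^\flat$ contribute to the remaining integral only if, for suitable signs,
\[
|\zeta|=|\xi\pm\eta|,\qquad\big||\xi|^2\pm|\zeta|^2\pm|\eta|^2\big|\le3\la.
\]
Whatever the signs, this forces $\big||\xi|^2-|\zeta|^2\big|\le4\la$, and hence $2|\xi\cdot\eta|\le5\la$. Fix one frequency $\xi_0$ of $z$. Since $|\xi-\xi_0|\lesssim M$, we may replace $u^\flat$ by $P_Su^\flat$, where
\[
S=\{\eta\in\Z^d:|\eta|\le M,\ |\xi_0\cdot\eta|\le C\la\}.
\]
If $N\ge2$, some coordinate of $\xi_0$ has modulus $\gtrsim N$. Fixing the other $d-1$ coordinates of $\eta$, we find
\[
|S|\lesssim M^{d-1}(1+\la/N)=M^d(M^{-1}+\theta),
\]
and this bound is trivial if $N=1$. By H\"older's inequality with exponents $(r,p,p)$, \eqref{equ:Lq} and \eqref{equ:exponents}, the remaining integral is $O\big(M^s(M^{-1}+\theta)^{1/10}\big)$. The lemma follows.
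\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:bilinear}}]
Fix $N$ and $I\subset[0,T)$ with $|I|\le\tau N^{-2}$. It is enough to treat a product $\wt u\,\wt v$. The pairs $(M,L)$ with $P_N(\wt u_M\wt v_L)\ne0$ are of two kinds.

\smallskip
Case A. $\min(M,L)\le N$. Then necessarily $N/2\le\max(M,L)\le2N$.

Case B. $M>N$ and $L>N$.

\medskip
\noindent\textbf{Proof of \eqref{equ:high}.}
Normalize $\n{u}_{Z_\tau}=\n{v}_{Z_\tau}=1$. By Lemma \ref{lem:standard}(a), we must show that
\[
\Big|\int_I\int_{\T^d}\wt u\,\wt v\,\ol z\,dx\,dt\Big|\lesssim N^{-s}\qquad\text{if } z=P_Nz,\quad \n{z}_{Y(I)}\le1.
\]

\noindent\textbf{Case A.} By symmetry, assume $M\le L$. Since $|I|\le\tau M^{-2}$ and $|I|\le4\tau L^{-2}$, we have $\n{u_M}_{Y(I)}\le M^{-s}$ and, by \eqref{equ:doubling}, $\n{v_L}_{Y(I)}\lesssim N^{-s}$. There are at most three values of $L$, so Lemma \ref{lem:lowhigh} bounds the contribution by a constant times
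\[
N^{-s}\sum_{M\le N}\Big(\frac MN+\frac1M\Big)^{\frac1{20}}\lesssim N^{-s}.
\]

\noindent\textbf{Case B.} For $M>N$, cut $I$ into $(M/N)^2$ equal intervals, each of length at most $\tau M^{-2}$. Apply Lemma \ref{lem:standard}(b) on each of them and add the $p$-th powers. This yields
\[
\n{u_M}_{L^p(I\times\T^d)}\lesssim\Big(\frac MN\Big)^{\frac2p}M^{\sigma(p)-s}=N^{\sigma(p)-s}\Big(\frac NM\Big)^{\frac dp-2}.
\]
Because $p<d/2$, we can sum over $M>N$ despite the cost of cutting. Hence $\n{u_{>N}}_{L^p(I\times\T^d)}\lesssim N^{\sigma(p)-s}$, and the same holds for $v$. By \eqref{equ:Lq} and \eqref{equ:exponents}, the contribution is at most
\[
\n{u_{>N}}_{L^p}\n{v_{>N}}_{L^p}\n{z}_{L^r}\lesssim N^{2\sigma(p)-2s+\sigma(r)}=N^{-s}.
\]

\medskip
\noindent\textbf{Proof of \eqref{equ:low} and \eqref{equ:short}.}
Now normalize $\n{u}_{Z_0}=\n{v}_{Z_0}=1$. Since $d/2=s+2$, Bernstein's inequality gives, at each time,
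\[
\n{P_N(\wt u_M\wt v_L)}_{L^2}\lesssim\min(M,L,N)^{s+2}M^{-s}L^{-s}.
\]
Sum over all $L$ and all $M\le K$, where we allow $K=\infty$. Case A contributes $O(N^{-s}\min(N,K)^2)$. Case B occurs only if $K>N$, and then contributes $O(N^{2-s})$. By Lemma \ref{lem:standard}(a),
\[
N^s\n{D_IP_NB(u_{\le K},v)}_{Y(I)}\lesssim|I|\min(N,K)^2\le\min(\tau,TK^2),
\]
which proves both estimates.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Let $u,v\in C([0,T_0];H^s)$ be solutions with the same datum. Their difference $w=u-v$ satisfies
\[
(i\pa_t+\Delta)w=F:=B(u+v,w),\qquad w(0)=0.
\]
We show that $w=0$ on $[0,T]$ for all small $T$. The smallness required depends only on bounds that hold throughout $[0,T_0]$, so finitely many repetitions prove the theorem.

\medskip
\noindent\textbf{The torus.}
Choose $A\ge1$ bounding $N^s\n{u_N(t)}_{L^2}$ and $N^s\n{v_N(t)}_{L^2}$ for all $N$ and all $t\in[0,T_0]$. By Dini's theorem, $\n{u_{>K}(t)}_{H^s}$ and $\n{v_{>K}(t)}_{H^s}$ tend to zero uniformly on $[0,T_0]$ as $K\to\infty$. We may thus choose $K$, and then $T$, so that both solutions satisfy \eqref{equ:hyp}. Proposition \ref{prop:apriori} gives
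\[
\n{(u+v)_{>K}}_{Z_\infty}\le8\ve,\qquad\n{w}_{Z_\infty}<\infty.
\]
Since $w=-iD_{[0,T)}F$, we have $\n{w}_{Z_0}\le\n{F}_{\cN_\infty}$. We insert this in \eqref{equ:linear}, split $u+v$ at frequency $K$, and use \eqref{equ:high} and \eqref{equ:low}:
\[
\n{w}_{Z_\infty}\le3\n{F}_{\cN_\infty}\le3C_*\big(8\ve+2TK^2A\big)\n{w}_{Z_\infty}\le\frac{27}{64}\n{w}_{Z_\infty}.
\]
Hence $w=0$ on $[0,T]$.

\medskip
\noindent\textbf{Euclidean space.}
Let $\rho=\frac{2d}{d-2}$, so that $\frac1{\rho'}=\frac2d+\frac1\rho$. As $s\ge1$, the space $H^s$ embeds in $L^2\cap L^\rho\cap L^{d/2}$. Therefore $F\in C_tL^{\rho'}_x\subset C_tH^{-1}_x$, Duhamel's formula holds, and
\[
E:=\n{w}_{L^\infty([0,T];L^2)}+\n{w}_{L^2([0,T];L^\rho)}<\infty.
\]
The endpoint Strichartz estimate of Keel and Tao \cite{KT98} states that
\[
E\lesssim\n{F_1}_{L^1([0,T];L^2)}+\n{F_2}_{L^2([0,T];L^{\rho'})}
\]
for every splitting $F=F_1+F_2$, with a constant independent of $T$. We have $|F|\lesssim V|w|$ with $V=|u|+|v|$. Taking $F_1=F1_{\{V\le R\}}$, we obtain
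\[
E\lesssim\Big(RT+\sup_{t\in[0,T_0]}\n{V(t)1_{\{V(t)>R\}}}_{L^{d/2}}\Big)E.
\]
The set $\{V(t):t\in[0,T_0]\}$ is compact in $L^{d/2}$, so the supremum tends to zero as $R\to\infty$. Choosing $R$ large and then $T$ small gives $E=0$.
\end{proof}

\appendix
\section{Standard Properties of the $Y$ Norm}\label{sec:appendix}

The following arguments are adapted from \cite{KT05,HHK09,HTT11}.

\begin{proof}[Proof of Lemma \ref{lem:standard}]
(a) For an interval $J\subset I$, put $c_{\xi,J}=\int_Je^{it|\xi|^2}\widehat{F_N}(t,\xi)\,dt$. Along an increasing sequence of times, the nonzero increments of $1_Ie^{it|\xi|^2}\widehat{D_IF_N}(t,\xi)$ are numbers $c_{\xi,J}$ with disjoint $J$, apart from at most one further increment $-c_{\xi,J}$ on leaving $I$. So it suffices to bound
\[
\Sigma^2=\sum_\xi\sum_{J\in\mathcal J_\xi}|c_{\xi,J}|^2
\]
for arbitrary finite families $\mathcal J_\xi$ of disjoint intervals. Define $z=P_Nz$ by
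\[
e^{it|\xi|^2}\widehat z(t,\xi)=\sum_{J\in\mathcal J_\xi}c_{\xi,J}1_J(t).
\]
Then $\iint F\ol z=\Sigma^2$. An increasing sequence enters and leaves each $J$ at most once, so $\n{z}_{Y(I)}\le2\Sigma$. Thus $\Sigma$ is at most twice the supremum in (a). The second inequality in (a) follows from \eqref{equ:Ybasic}.

(b) By Lemma \ref{lem:strichartz}, time translation and Galilean invariance,
\begin{equation}\label{equ:free}
\n{e^{it\Delta}P_Sf}_{L^p(I\times\T^d)}\lesssim M^{\sigma(p)}\n{f}_{L^2}.
\end{equation}
Let $\n{u}_{Y(I)}=1$ and $g(t)=e^{-it\Delta}P_Su(t)$. Then $\n{g(t)}_{L^2}\le1$, and $\sum_j\n{g(t_{j+1})-g(t_j)}_{L^2}^2\le1$ for every increasing sequence in $I=[a,b)$. Given $k\ge0$, set $t_0=a$ and
\[
t_{j+1}=\inf\{t\in(t_j,b):\n{g(t)-g(t_j)}_{L^2}>2^{-k}\},
\]
ending with $t_{j+1}=b$ when this set is empty. By right continuity, each step before the last moves $g$ by at least $2^{-k}$, so there are at most $4^k+1$ steps. Let $g_k=g(t_j)$ on $[t_j,t_{j+1})$, and let $g_{-1}=0$. Then $\n{g-g_k}_{L^\infty_tL^2_x}\le2^{-k}$. Hence $g_k-g_{k-1}$ is a step function with $O(4^k)$ steps, each of $L^2$ norm $O(2^{-k})$. Applying \eqref{equ:free} on each step and using $p>2$, we get
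\[
\n{P_Su}_{L^p}\le\sum_{k\ge0}\n{e^{it\Delta}(g_k-g_{k-1})}_{L^p}\lesssim M^{\sigma(p)}\sum_{k\ge0}4^{k/p}2^{-k}\lesssim M^{\sigma(p)}.
\]

(c) Passing from $u$ to $u^h$ translates each function $g_\xi(t)=e^{it|\xi|^2}\widehat u(t,\xi)$ by $h$, which gives the first claim. For the second we may take $h>0$, and then
\[
\int_\R|g_\xi(t)-g_\xi(t-h)|^2dt=\int_0^h\sum_{j\in\Z}|g_\xi(t+jh)-g_\xi(t+(j-1)h)|^2dt\le h\n{g_\xi}_{V^2}^2.
\]
It remains to sum over $\xi$.
\end{proof}

\end{document}
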